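# The logarithmic tangent bundle of a normal crossings symplectic divisor, from one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farajzadeh-Tehrani, McLean and Zinger constructed the logarithmic tangent bundle of a normal crossings symplectic divisor, proved its deformation invariance, and computed its Chern class. We give a short proof of their whole theorem from one local exact sequence of vector bundles. The proof needs no existence theorem for regularizations, no tubular neighborhoods of the deeper strata, and no connections adapted to the stratification. It extends the bundle and its Chern class formula to any cooriented normal crossings divisor in an almost complex manifold.

## 1. Introduction

### Definitions

Throughout, $X$ is a smooth manifold of dimension $2n$, not necessarily compact. A *normal crossings (NC) divisor* is a subset $V\subset X$ that is, near each point of $X$, a finite transverse union of closed submanifolds of codimension 2. These submanifolds are its *local branches*. The divisor has *simple crossings (SC)* if it is globally such a union. Let $V^{(k)}$ be the set of points on at least $k$ branches, and put $S_k=V^{(k)}\setminus V^{(k+1)}$.

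A *coorientation* of $V$ is a consistent orientation of the normal bundles of its local branches. If $X$ is oriented, a coorientation orients each intersection of branches, and hence each $S_k$. Write
$$v_k\in H^{2k}(X;\mathbb Z)$$
for the Poincaré dual of the resulting Borel–Moore class $[V^{(k)}]$.

An NC divisor in a symplectic manifold $(X,\omega)$ is *symplectic* if all intersections of local branches are symplectic, and their symplectic orientations agree with those induced by the symplectic coorientations of the branches. A *deformation* is a path of symplectic forms with this property.

An *$\omega$-regularization* $\mathcal R$ is a compatible system of tubular neighborhoods, metrics and connections for all intersections of branches [FMZ, §§3.2, 4.2]. We need only the following parts of the definitions, which concern single branches.

* **(R)** The normal bundle $N_H$ of each local branch $H$ is a complex line bundle with a connection, and its complex orientation is the symplectic one. There is a tubular neighborhood map $\Psi_H$ from a neighborhood of the zero section of $N_H$ to $X$. These data agree near $H$ on overlaps.
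* **(J)** If an almost complex structure $J$ is *$\mathcal R$-compatible*, then $\Psi_H^*J$ preserves the horizontal subbundle of $TN_H$ and is multiplication by $i$ on the vertical subbundle.

For a smooth cooriented divisor $V'$, the complex line bundle $\mathcal O(V')$ has a section that vanishes transversely, exactly along $V'$, and induces the coorientation.

**Theorem** ([FMZ, Theorem 1.2]). *Let $V$ be an NC symplectic divisor in $(X,\omega)$.*

1. *An $\omega$-regularization $\mathcal R$ determines a vector bundle $A_{\mathcal R}=T_{\mathcal R}X(-\log V)$ and a bundle map $a:A_{\mathcal R}\to TX$. For every $k\ge0$, the restriction $A_{\mathcal R}|_{S_k}$ contains $TS_k$ as a subbundle on which $a$ is the inclusion, and $a(A_{\mathcal R}|_{S_k})=TS_k$.*
2. *An $\mathcal R$-compatible $J$ determines a complex structure on $A_{\mathcal R}$ for which $a$ is complex linear.*
3. *For $J$ compatible with $\omega$ and $\mathcal R$, the isomorphism class $TX(-\log V)$ of this complex bundle depends only on the deformation class of $(X,V,\omega)$.*
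4. *Let $V'$ be a smooth divisor such that $V\cup V'$ is an NC symplectic divisor and $V\cap V'$ contains no nonempty open subset of $V$. Then*
$$TX(-\log(V\cup V'))\oplus\mathcal O(V')\cong TX(-\log V)\oplus\underline{\mathbb C}.$$
5. *In $H^*(X;\mathbb Q)$,*
$$c\big(TX(-\log V)\big)=\frac{c(TX,\omega)}{1+v_1+v_2+\cdots}.$$
*If $V$ is SC, this holds in $H^*(X;\mathbb Z)$.*

For vector bundles, isomorphism is the same as the deformation equivalence used in [FMZ]. Part 5 can fail over $\mathbb Z$ for general NC divisors [FMZ, §7].

### Previous work

The only proof of the theorem that I know is the one in [FMZ]. It proceeds as follows.

* The bundle is glued from models over neighborhoods of all strata.
* Part 3 is deduced from a main theorem of [FMZ1, FMZ2]: forgetting the regularization is a weak homotopy equivalence.
* Part 4 is proved by perturbing a degenerate bundle map, with an estimate.
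* Part 5 uses a further construction of the bundle, equivariant under symmetric groups, and an inductive choice of connections whose Chern forms satisfy the formula pointwise.

Several ingredients of the present proof have known sources. Defining the bundle by logarithmic vector fields is classical in complex geometry. The smooth versions, called $A$ and $B$ below, are the elliptic and complex log tangent bundles of Cavalcanti–Gualtieri [CG], extended to crossings by Cavalcanti–Klaasse–Witte [CKW]. Our exact sequence is a local smooth form of an Euler-type sequence for algebraic SC divisors; see Ancona's sequence in [An, §4]. The spaces of $k$-tuples in §5 are the usual multiple-point spaces [He]. Analogues of part 4 for real hypersurfaces are proved by perturbation in [K, LLSS].

### What is new

The contribution is the proof, which rests on two observations.

First, the bundle $B$ of *complex* logarithmic vector fields is defined without $J$ or $\omega$. Linear interpolation of defining equations shows that it depends only on the cooriented divisor. Since $B\cong A_{\mathcal R}\oplus\overline{TX}$, invariance follows by cancellation.

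Second, the exact sequence $(*)$ below exists only locally, because the branches cannot be labelled globally. But its local versions differ only by permutations and by summands $\mathbb C\xrightarrow{\mathrm{id}}\mathbb C$. Chern–Weil transgression forms are unchanged by both operations, so they patch.

As a by-product, $TX(-\log V)$ is defined, and parts 4 and 5 hold, for every cooriented NC divisor in an almost complex manifold $(X,J)$. No compatibility between $V$ and $J$ is required.

No result of [FMZ, FMZ1, FMZ2] is used. The tools are transversality, elementary vector bundle theory, Stokes' theorem, Chern–Weil theory and Poincaré duality.

## 2. The exact sequence

Let $V$ be a cooriented NC divisor. Its *normalization* $Z$ is the manifold of pairs consisting of a point $x$ and the germ of a branch at $x$. The map $Z\to X$ is a proper immersion with oriented normal bundle $N$.

An *equation* for $V$ consists of:

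* a manifold $W$ containing $Z$ as a closed submanifold, and a local diffeomorphism $p:W\to X$ extending $Z\to X$;
* a complex line bundle $L\to W$ with a section $s$ such that $s^{-1}(0)=Z$ and the normal derivative $Ds:N\to L|_Z$ is an orientation-preserving isomorphism.

Equations exist. Give $N$ a complex structure inducing its orientation. Take for $W$ a small neighborhood of the zero section, for $p$ the normal exponential map, and for $s$ the tautological section of the pullback $L$ of $N$.

A *sheet* over an open set $U\subset X$ is a smooth section $\sigma:U\to W$ of $p$. Two sheets that agree at a point agree near it. Let $D\supset Z$ be a closed subset of $W$ on which $p$ is proper. A *$D$-chart* is an open set $U$ with disjoint sheets $\sigma_1,\dots,\sigma_m$ that cover $D\cap p^{-1}(U)$. A $Z$-chart is simply called a *chart*. Every $D$-chart is a chart.

Every $x\in X$ lies in a $D$-chart with one sheet for each point of $D\cap p^{-1}(x)$. Indeed, this set is compact and discrete, hence finite, so we can choose disjoint sheets through its points. The part of $D$ outside these sheets has closed image, which misses $x$. Remove that image from $U$.

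Choose a connection $\nabla$ on $L$. In a chart, write $L_j=\sigma_j^*L$ and $s_j=\sigma_j^*s$, and denote the pulled-back connections again by $\nabla$. Call a local real or complex vector field $\xi$ on $X$ *logarithmic* if, in charts,
$$\nabla_\xi s_j=f_js_j\qquad(j=1,\dots,m)$$
for smooth complex functions $f_j$. The $f_j$ are unique. The condition is empty where $s_j\ne0$, and it is independent of $\nabla$. Thus it depends only on the germ of the equation along $Z$.

Put $T=TX\otimes_{\mathbb R}\mathbb C$.

**Proposition 1.** *The real logarithmic vector fields are the sections of a real vector bundle $A$ of rank $2n$. The complex ones are the sections of a complex vector bundle $B$ of rank $2n$. In each chart there is an exact sequence of complex vector bundles*
$$0\longrightarrow B\longrightarrow T\oplus\underline{\mathbb C}^m\xrightarrow{\ \phi\ }\bigoplus_{j=1}^mL_j\longrightarrow0,
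\qquad \phi(\xi,f)=(f_js_j-\nabla_\xi s_j)_j, \tag{$*$}$$
*and $A$ is the kernel of $\phi$ on $TX\oplus\underline{\mathbb C}^m$.*

*Proof.* The map $\phi$ is onto at each point $x$, even with $\xi$ real. The indices with $s_j(x)=0$ correspond to distinct branches through $x$. By transversality, we can prescribe these components of $\phi$ by choosing $\xi\in T_xX$. We can then prescribe the other components by choosing the $f_j$.

Both kernels are therefore vector bundles of the stated ranks. The map $\xi\mapsto(\xi,f_1,\dots,f_m)$ identifies logarithmic vector fields with their sections. Hence the two globally defined sheaves of logarithmic vector fields are locally free. ∎

The inclusions of sheaves give bundle maps $a:A\to TX$ and $a:B\to T$. In a chart, they are $(\xi,f)\mapsto\xi$.

## 3. Proof of parts 1 and 2

Let $\mathcal R$ be a regularization. By (R), $N$ is a complex line bundle with a connection. After shrinking their domains, the maps $\Psi_H$ glue to a local diffeomorphism $p$ on a neighborhood $W$ of the zero section of $N$. Let $L$ be the pullback of $N$ to $W$, with its tautological section $s$ and pulled-back connection $\nabla$. Define $A_{\mathcal R}$ to be the bundle $A$ of this equation.

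Near a point of $S_k$, use a chart with exactly $k$ sheets. Along $S_k$ all the $s_j$ vanish, and the common kernel of their derivatives is $TS_k$. Proposition 1 gives, in this chart,
$$A_{\mathcal R}|_{S_k}=TS_k\oplus\underline{\mathbb C}^k,$$
with $a$ the first projection. Changing the chart only permutes the coordinates of $\mathbb C^k$. This proves part 1.

In a local frame of $N$, with fiber coordinate $z$ and connection form $\theta$, we have $\nabla s=dz+z\theta$. Thus $\nabla s$ is the projection onto the vertical subbundle along the horizontal one. If $J$ is $\mathcal R$-compatible, (J) gives
$$\nabla_{J\xi}s_j=i\,\nabla_\xi s_j.$$
So $J$ preserves the real logarithmic vector fields. It therefore defines a complex structure on $A_{\mathcal R}$ for which $a$ is complex linear. This proves part 2. ∎

The last identity has a further consequence. Every complex vector field is uniquely of the form
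$$\zeta=\tfrac12(\xi-iJ\xi)+\tfrac12(\eta+iJ\eta)$$
with $\xi,\eta$ real, and then $\nabla_\zeta s_j=\nabla_\xi s_j$. So $\zeta$ is logarithmic exactly when $\xi$ is. Hence
$$B\cong(A_{\mathcal R},J)\oplus\overline{TX}, \tag{1}$$
where $\overline{TX}=(TX,-J)$.

**Remark.** The bundle $A_{\mathcal R}$ is canonically the one in [FMZ]. Near a point of $S_k$, the full regularization gives coordinates $(y,z_1,\dots,z_k)$. Its compatibility conditions say that $z_j$ is $s_j$ in a unitary frame. Our sheaf is freely generated by the fields $\partial_y$ and the radial and rotation fields of the $z_j$. The map to $TX$ in [FMZ, §3.3] takes a local frame to these radial and rotation fields and to the horizontal lifts of the $\partial_y$. These lifts differ from the $\partial_y$ by combinations of rotation fields. So both bundles have the same sheaf of sections inside the sheaf of vector fields.

## 4. Proof of parts 3 and 4

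**Proposition 2.** *Up to isomorphism, $B$ depends only on the cooriented divisor $V$.*

We denote it by $B(V)$.

*Proof.* Let $(W,L,s)$ and $(W',L',s')$ be equations. Pull both back to a neighborhood of the diagonal copy of $Z$ in $W\times_XW'$. This does not change their logarithmic vector fields, so we may assume $W=W'$ and $p=p'$.

The real isomorphism $Ds'\circ(Ds)^{-1}:L|_Z\to L'|_Z$ preserves orientation. In local frames it is $z\mapsto\alpha z+\gamma\bar z$ with $|\alpha|>|\gamma|$. Its complex linear part is therefore an isomorphism. Extend this part to a complex isomorphism near $Z$, and use it to identify $L$ with $L'$. Now $\alpha=1$ and $|\gamma|<1$.

For $t\in[0,1]$, the section $s^t=(1-t)s+ts'$ vanishes on $Z$. Its normal derivative is $Ds$ followed by $z\mapsto z+t\gamma\bar z$, so it is an orientation-preserving isomorphism. Since $[0,1]$ is compact, we can shrink $W$ so that every $s^t$ vanishes only on $Z$.

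Apply the proof of Proposition 1 with $t$ as a parameter. The kernels of $\phi$ form a vector bundle over $X\times[0,1]$ whose ends are the bundles $B$ for $s$ and $s'$. These are therefore isomorphic. ∎

We recall the standard stable range lemma with its proof.

**Lemma 3.** *For complex vector bundles over $X$:*

(a) *a bundle of rank greater than $n$ has a trivial line summand;*

(b) *if $E,E'$ have rank at least $n$ and $E\oplus G\cong E'\oplus G$, then $E\cong E'$.*

*Proof.* For (a), a generic section has no zeros.

For (b), add a complement of $G$ in a trivial bundle and induct, to reduce to $G=\underline{\mathbb C}$. Then $E$ and $E'$ are the quotients of one bundle, of real rank at least $2n+2$, by the lines spanned by two nowhere zero sections. Since $\dim(X\times[0,1])=2n+1$, a generic homotopy between these sections has no zeros. The quotient bundle over $X\times[0,1]$ has ends $E$ and $E'$. ∎

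Let $J$ be any almost complex structure on $X$. **Define** $TX(-\log V)$ to be the complex bundle of rank $n$ such that
$$TX(-\log V)\oplus\overline{TX}\cong B(V). \tag{2}$$
It is unique up to isomorphism by (b). For existence, choose $G$ with $\overline{TX}\oplus G\cong\underline{\mathbb C}^l$. By (a), $B(V)\oplus G\cong E\oplus\underline{\mathbb C}^l$ with $E$ of rank $n$. Cancelling $G$ gives $B(V)\cong E\oplus\overline{TX}$.

**Part 3.** In the symplectic case, use the symplectic coorientation and any $\omega$-compatible $J$ in (2). The isomorphism class of $(TX,J)$ is independent of this $J$ and is constant along paths of symplectic forms. The coorientation is also constant under deformations. So the class defined by (2) is a deformation invariant, and it is clearly natural under diffeomorphisms. By (1), it is the class of $(A_{\mathcal R},J)$ for every regularization $\mathcal R$ and every $J$ compatible with $\omega$ and $\mathcal R$. ∎

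**Part 4.** The hypotheses say that $V'$ shares no branch with $V$ and is transverse to all strata $S_k$ of $V$. Let $s'$ be the defining section of $\mathcal O(V')$, and choose a connection on this bundle. An equation for $V$ on $W$, together with $s'$ on $X$, is an equation for $V\cup V'$ on $W\sqcup X$. Consider
$$B(V)\oplus\underline{\mathbb C}\longrightarrow\mathcal O(V'),\qquad (b,f)\longmapsto fs'-\nabla_{a(b)}s'.$$
This map is onto away from $V'$. It is also onto at $x\in V'\cap S_k$, because the image of $a$ contains $T_xS_k$, which is transverse to $V'$. By the definition of logarithmic vector fields, its kernel is $B(V\cup V')$. Exact sequences of smooth bundles split, so
$$B(V\cup V')\oplus\mathcal O(V')\cong B(V)\oplus\underline{\mathbb C}.$$
Substitute (2) and cancel $\overline{TX}$ by Lemma 3(b). ∎

## 5. Proof of part 5

We have $T\cong TX\oplus\overline{TX}$, and $c(\overline{TX})$ is invertible. By (2), it suffices to prove
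$$c(T)=c(B)\,(1+v_1+v_2+\cdots). \tag{3}$$

### Simple crossings

Let $V=V_1\cup\dots\cup V_m$. Take $W$ to be $m$ copies of $X$, with the defining section of $\mathcal O(V_j)$ on the $j$th copy. Then $X$ itself is a chart, and $(*)$ gives
$$c(T)=c(B)\prod_j\big(1+\mathrm{PD}[V_j]\big)\quad\text{in }H^*(X;\mathbb Z).$$
Cup product is dual to transverse intersection. So the degree $2k$ part of the product is dual to the sum of the $k$-fold intersections, which is $[V^{(k)}]$. This proves (3) over $\mathbb Z$.

### General crossings

Since $H^*(X;\mathbb Q)\to H^*(X;\mathbb C)$ is injective, we may use complex differential forms.

We recall the Chern–Weil facts needed. For a connection $\nabla$ on a complex bundle, the form $c(\nabla)=\det(1+\frac{i}{2\pi}F_\nabla)$ is closed and represents the total Chern class. It is multiplicative under direct sums. For two connections on the same bundle, Stokes' theorem gives
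$$c(\nabla^1)-c(\nabla^0)=d\beta,\qquad
\beta=\int_{[0,1]}c\big((1-t)\nabla^0+t\nabla^1\big). \tag{4}$$
Here the interpolating connection lives over the product of the base with $[0,1]$, and the integral is along $[0,1]$.

**Step 1: a connection on $L$.** Fix any equation for $V$. There is a closed neighborhood $D$ of $Z$ on which $p$ is proper. To see this, take a proper continuous function $\rho:W\to[0,\infty)$. It is bounded on the part of $Z$ over any compact subset of $X$. A partition of unity therefore gives a continuous function $h$ on $X$ with $h\circ p>\rho$ on $Z$. Take $D=\{\rho\le h\circ p\}$.

Over $W\setminus Z$, the bundle $L$ has a connection for which $s$ is parallel. Patch it with any connection near $Z$ to obtain a connection $\nabla$ on $L$ with
$$\nabla s=0\quad\text{outside }D.$$
The closed form $\tau=\frac{i}{2\pi}F_\nabla$ is supported in $D$.

Call a sheet *idle* if it misses $D$. On an idle sheet, $s_j$ identifies $(L_j,\nabla)$ with $(\underline{\mathbb C},d)$, and the $j$th component of $\phi$ is just $f_j$.

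Near any point $x$, two $D$-charts differ only by the order of their sheets and by idle sheets. Indeed, the sheets through points of $D\cap p^{-1}(x)$ occur in both. All other sheets are idle near $x$, since $D$ is closed.

**Step 2: the transgression forms patch.** Fix arbitrary connections $\nabla^T$ on $T$ and $\nabla^B$ on $B$, and a Hermitian metric on $T$. In a $D$-chart, give $\underline{\mathbb C}^m$ its standard metric, and let $P$ be the orthogonal projection onto $\ker\phi=B$. By $(*)$,
$$\Phi=(P,\phi):T\oplus\underline{\mathbb C}^m\longrightarrow B\oplus L_1\oplus\dots\oplus L_m$$
is an isomorphism. Apply (4) to
$$\nabla^1=\nabla^T\oplus d,\qquad \nabla^0=\Phi^*(\nabla^B\oplus\nabla\oplus\dots\oplus\nabla).$$
We obtain
$$c(\nabla^T)-c(\nabla^B)\wedge\Theta=d\beta,\qquad
\Theta=\prod_{j=1}^m(1+\sigma_j^*\tau). \tag{5}$$

Reordering the sheets changes neither $\Theta$ nor $\beta$. Adding an idle sheet multiplies $\Theta$ by $1$. It replaces $\phi$ by $\phi\oplus\mathrm{id}_{\mathbb C}$, and hence $\Phi$ by $\Phi\oplus\mathrm{id}_{\mathbb C}$. Both $\nabla^0$ and $\nabla^1$ then gain the summand $(\underline{\mathbb C},d)$, which leaves $\beta$ unchanged.

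Thus $\Theta$ and $\beta$ are globally defined on $X$. The form $\Theta$ is closed, and (5) gives
$$c(T)=c(B)\,[\Theta].$$

**Step 3: the class of $\Theta$.** It remains to show that the degree $2k$ part $\Theta_k$ represents $v_k$, for $1\le k\le n$. By Poincaré duality, $H^{2k}_{\rm dR}(X)\cong H^{2n-2k}_{\mathrm{dR},c}(X)^*$. So we must prove
$$\int_X\Theta_k\wedge\mu=\int_{S_k}\mu \tag{6}$$
for every closed, compactly supported form $\mu$ of degree $2n-2k$.

We use the elementary Poincaré–Lelong formula. Let $u$ be a transverse section of a complex line bundle with connection over an oriented manifold $M$, and let $M'$ be its oriented zero set. If $\eta$ is closed and $\operatorname{supp}\eta\cap\operatorname{supp}\nabla u$ is compact, then
$$\int_M\tfrac{i}{2\pi}F_\nabla\wedge\eta=\int_{M'}\eta. \tag{7}$$
Indeed, $F_\nabla=d(\nabla u/u)$ off $M'$. In a local frame near $M'$, where $u$ is a function $z$, the form $\nabla u/u$ is $dz/z$ plus a smooth form. Apply Stokes' theorem to $(\nabla u/u)\wedge\eta$ outside a tube of radius $\varepsilon$ around $M'$. The boundary term tends to $-2\pi i\int_{M'}\eta$ as $\varepsilon\to0$, which gives (7).

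Let $M_0$ be the manifold of ordered $k$-tuples $(w_1,\dots,w_k)$ of distinct points of $W$ with the same image in $X$. Let $\pi_j:M_0\to W$ be the projections, and orient $M_0$ by the local diffeomorphism $q:M_0\to X$. Since $p$ is locally injective, $M_0$ is closed in the $k$-fold fiber product of $W$ over $X$. Hence $q$ is proper on $M_0\cap D^k$.

Over a $D$-chart, $M_0\cap D^k$ is covered by the disjoint sheets $(\sigma_{j_1},\dots,\sigma_{j_k})$ with distinct indices. Also, $\Theta_k$ is the $k$th elementary symmetric polynomial in the forms $\sigma_j^*\tau$. A partition of unity on $X$ therefore gives
$$k!\int_X\Theta_k\wedge\mu=\int_{M_0}\pi_1^*\tau\wedge\dots\wedge\pi_k^*\tau\wedge q^*\mu. \tag{8}$$

Put $M_j=\{w_1,\dots,w_j\in Z\}\subset M_0$. Distinct points of $Z$ over the same point of $X$ are distinct branches. By transversality of the branches, $M_j$ is the transverse zero set of $\pi_j^*s$ on $M_{j-1}$. For $j=1,\dots,k$, apply (7) on $M_{j-1}$ with
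$$u=\pi_j^*s,\qquad \eta=\pi_{j+1}^*\tau\wedge\dots\wedge\pi_k^*\tau\wedge q^*\mu.$$
The support condition holds because the intersection of the supports is a closed subset of the compact set $D^k\cap q^{-1}(\operatorname{supp}\mu)$. So the right side of (8) equals $\int_{M_k}q^*\mu$.

Finally, $q:M_k\to V^{(k)}$ is an orientation-preserving covering of degree $k!$ over $S_k$: its fiber consists of the orderings of the $k$ branches. The part of $M_k$ over $V^{(k+1)}$ is locally a finite union of submanifolds of codimension 2, so it has measure zero. Therefore
$$\int_{M_k}q^*\mu=k!\int_{S_k}\mu.$$
This proves (6), hence (3), and completes the proof of the theorem. ∎
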